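# The Frick–Harrison coindex bound by counting cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frick and Harrison bounded the coindex of the space of almost-embeddings of a simplicial complex in $\mathbb R^d$ in terms of the chromatic number of the Kneser graph of its nonfaces. We give a short proof of their theorem from first principles. We mark the cubes of a grid by a one-line rule, and a double count shows that the numbers of marked cubes obey Pascal's rule modulo 2. The proof quotes no Borsuk–Ulam theorem. It uses no cohomology, mapping degree, general position or continuous extension of maps.

## 1. The theorem and its proofs

Let $\Delta\subset\mathbb R^n$ be the simplex of nonnegative vectors with coordinate sum 1, and put $\operatorname{supp}u=\{i:u_i>0\}$. A simplicial complex $\Sigma$ on the ground set $[n]$ is realized as $|\Sigma|=\{u\in\Delta:\operatorname{supp}u\in\Sigma\}$. Its *nonfaces* are the subsets of $[n]$ that are not in $\Sigma$; the empty set is a face. A continuous map $f\colon|\Sigma|\to\mathbb R^d$ is an *almost-embedding* if $f(u)\ne f(v)$ whenever $u$ and $v$ have disjoint supports.

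For $0\le\ell\le d$, let $\varepsilon$ negate the first $\ell$ coordinates of $\mathbb R^d$. Write $\operatorname{AEmb}_\ell(\Sigma,\mathbb R^d)$ for the space of almost-embeddings, with the compact-open topology and the involution $f\mapsto\varepsilon f$. Its *coindex* is the largest $k$ for which it receives an equivariant map from the antipodal sphere $S^k$. The empty space has coindex $-1$.

**Theorem** (Frick–Harrison [4, Theorem 1.5]). *Color the nonfaces of $\Sigma$ with colors from $[c]$ so that disjoint nonfaces get different colors. Put $m=d-n+c+2$, and suppose that $0\le m\le\ell\le d$. If $m$ and $\ell-m$ have no common 1 in their binary expansions, then $\operatorname{AEmb}_\ell(\Sigma,\mathbb R^d)$, and hence its subspace of embeddings, has coindex at most $m-1$.*

The statement in [4] takes the least possible $c$, namely $\chi(\mathrm{KG}(\Sigma))$. The conditions $m\ge0$ and $\ell\le d$ are implicit there. The case $m=0$ is Sarkaria's coloring/embedding theorem; see [7, Theorem 5.8.2].

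### Previous proofs

I know of two routes to the full theorem.

1. **Through Ramos's theorem.** Frick and Harrison extend the given family of maps from $|\Sigma|$ to $\Delta$ and build a continuous test map on a deleted join. They then quote Ramos's Borsuk–Ulam theorem for products of spheres [9], which carries the main difficulty. Ramos proves it by equivariant approximation with generic piecewise linear maps. Chan, Chen, Frick and Hull [1] reprove it using local degrees, a congruence for degrees of equivariant maps, and obstruction theory.

2. **Through characteristic classes.** Crabb [2, §3] obtains the theorem within a more general setting. His proof uses Euler and Stiefel–Whitney classes, the cohomology ring of projective space, the Künneth formula, and a lemma on zero sets of sections. Cohomological arguments of this kind go back to Hopf [5]. Kishimoto and Matsushita [6] use equivariant cohomology for related chirality results.

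### What is new

The contribution is the proof, which simplifies both halves of the argument.

- The topological input is replaced by the marking rule (M) below and two double counts. The rule works for arbitrary $\pm1$-valued functions, so nothing is approximated or made generic.
- Since these functions need not be continuous, they can be read directly from the coloring and the maps. The deleted join, the continuous extension and the auxiliary test map of [4] are no longer needed.

Sections 2 and 3 contain the whole proof and cite nothing. Together they are comparable in length to the reduction to Ramos's theorem in [4, §§3.2, 4] alone.

Several underlying ideas are old. The lemma below is equivalent to a case of Ramos's theorem, and the recursion (2) is the one he found for zeros of generic maps. Counting along nested hemispheres goes back to Tucker [10] and Fan [3]. Rule (M) is a cochain form of the operation "take half, then take the boundary" behind Yang's index [11]. Spending one constraint per color is Sarkaria's idea, and reading discrete labels from a Kneser coloring appears in Matoušek [8].

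## 2. A parity lemma

**Lemma.** *Let $p\ge0$ and $0\le m\le\ell\le p+m$, with $\binom{\ell}{m}$ odd. Let $s_1,\dots,s_{p+m}\colon S^p\times S^m\to\{+1,-1\}$ be arbitrary functions such that*

$$
s_r(-x,y)=-s_r(x,y),\qquad
s_r(x,-y)=\begin{cases}-s_r(x,y)&\text{if } r\le\ell,\\ s_r(x,y)&\text{if } r>\ell.\end{cases}
\tag{1}
$$

*Then there is a point at which none of the $s_r$ is locally constant.*

**Proof.** Take $S^k$ to be the boundary of $[-1,1]^{k+1}$. Let $H^k$ be its upper half $x_{k+1}\ge0$, whose boundary is the equator $S^{k-1}$. Thus $H^0$ is a point and $S^{-1}=\varnothing$.

Fix a positive integer $N$. The coordinate grid of mesh $1/N$ divides $S^p\times S^m$ into closed cubes of dimensions $0,\dots,p+m$. A *facet* of a cube is a face of codimension one. For $1\le r\le p+m$, call an $(r-1)$-cube *positive* or *negative* according to the value of $s_r$ at its center. Mark cubes in order of increasing dimension:

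> **(M)** Mark every vertex. Mark any other cube if and only if it has an odd number of marked positive facets.

*Step 1: Every cube has an even number of marked facets.* An edge has two. Let $C$ have dimension at least 2. By (M), the number of its marked facets has the same parity as the number of pairs $(D,E)$, where $D$ is a facet of $C$ and $E$ is a marked positive facet of $D$. Each such $E$ lies in exactly two facets of $C$, so this number is even.

*Step 2: Properties of the marking.* By Step 1, rule (M) is unchanged if "positive" is replaced by "negative". Induction on dimension now gives two facts.

- **(a)** The involutions $(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(x,-y)$ preserve the marking. Indeed, on the cubes of any one dimension, each involution either keeps all signs or reverses all signs, by (1).
- **(b)** On a marked $r$-cube, each of $s_1,\dots,s_r$ takes both values. Indeed, for $r\ge1$ the cube has a marked positive facet and a marked negative facet. Their centers give both values of $s_r$, and induction applies to either facet.

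*Step 3: Pascal's rule.* For $0\le i\le p$ and $0\le j\le m$, let $a(i,j)$ be the number of marked $(i+j)$-cubes in $H^i\times H^j$. Then $a(0,0)=1$. Put $a(i,j)=0$ if an index is negative. We claim that for $r=i+j\ge1$, modulo 2,

$$
a(i,j)\equiv\begin{cases}a(i-1,j)+a(i,j-1)&\text{if } r\le\ell,\\ a(i-1,j)&\text{if } r>\ell.\end{cases}
\tag{2}
$$

Sum the number of marked positive facets over all $r$-cubes of $H^i\times H^j$. By (M), the sum is congruent to $a(i,j)$. An interior $(r-1)$-cube is a facet of two of these $r$-cubes, and a boundary $(r-1)$-cube is a facet of one. Hence $a(i,j)$ is congruent to the number of marked positive $(r-1)$-cubes in

$$
\partial(H^i\times H^j)=(S^{i-1}\times H^j)\cup(H^i\times S^{j-1}).
$$

The two parts share no $(r-1)$-cube, so we count them separately, using (a) and (1).

- In the first part, $x\mapsto-x$ groups the marked $(r-1)$-cubes into $a(i-1,j)$ pairs. Each pair has exactly one positive member.
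- In the second part, $y\mapsto-y$ groups them into $a(i,j-1)$ pairs. Each pair has exactly one positive member if $r\le\ell$, and zero or two if $r>\ell$.

This proves (2).

*Step 4: Conclusion.* The first line of (2) gives $a(i,j)\equiv\binom{i+j}{j}$ for $i+j\le\ell$. Since $0\le\ell-m\le p$, the second line then gives

$$
a(p,m)\equiv a(\ell-m,m)\equiv\binom{\ell}{m}\equiv1 .
$$

So for every $N$ there is a marked $(p+m)$-cube $C_N$. By (b), every $s_r$ takes both values on $C_N$. By compactness the centers of the $C_N$ have a convergent subsequence. The diameters tend to 0, so its limit is the required point. ∎

## 3. Proof of the theorem

Modulo 2 we have $(1+t)^\ell\equiv\prod_b(1+t^{2^b})$, where $b$ runs over the positions of the binary ones of $\ell$. By hypothesis, the binary ones of $m$ are among those of $\ell$. Hence $\binom{\ell}{m}$ is odd.

From $m\le d$ we get $n\ge c+2$. At most $c$ singletons are nonfaces, so $|\Sigma|$ is nonempty.

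Suppose the coindex is at least $m$. Restricting to $S^m$ gives a continuous map

$$
F=(F_1,\dots,F_d)\colon|\Sigma|\times S^m\to\mathbb R^d,\qquad F(u,-y)=\varepsilon F(u,y),
$$

such that every $F(\cdot,y)$ is an almost-embedding.

*The sphere.* Let $X$ be the space of pairs $(u,v)\in\Delta\times\Delta$ with disjoint supports. The map $(u,v)\mapsto u-v$ is a homeomorphism from $X$ onto

$$
\Big\{z\in\mathbb R^n:\ \sum z_i=0,\ \sum|z_i|=2\Big\};
$$

its inverse takes positive and negative parts. Thus $X$ is a sphere of dimension $p=n-2$, and swapping $u$ and $v$ is its antipodal map. Note that $p+m=d+c\ge\ell$.

For each $u\in\Delta$ choose a nearest point $\bar u\in|\Sigma|$. The map $u\mapsto\bar u$ fixes each $w\in|\Sigma|$ and is continuous at $w$, because $\|\bar u-w\|\le2\|u-w\|$.

*The signs.* At $(u,v,y)\in X\times S^m$, define one sign for each coordinate and one for each color.

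- For $r\in[d]$, let $s_r$ be the sign of $F_r(\bar u,y)-F_r(\bar v,y)$, if this number is nonzero.
- For $k\in[c]$, let $s_{d+k}=+1$ if $\operatorname{supp}u$ contains a nonface of color $k$, and $s_{d+k}=-1$ if $\operatorname{supp}v$ does. These cases exclude each other, since the supports are disjoint.

Each sign is so far defined on a union of orbits $\{(\pm x,\pm y)\}$, where $x=(u,v)$, and satisfies (1) there. On each remaining orbit, choose its value at one of the four points and let (1) determine the other three.

*The contradiction.* By the lemma, there is a point $(u,v,y)$ at which no sign is locally constant.

If $\operatorname{supp}u$ were a nonface, say of color $k$, then $s_{d+k}$ would equal $+1$ near this point, since positive coordinates stay positive. So $u\in|\Sigma|$, and likewise $v\in|\Sigma|$.

The function whose sign defines $s_r$, for $r\le d$, is therefore continuous at $(u,v,y)$. It must vanish there, or $s_r$ would be locally constant. Hence $F(u,y)=F(v,y)$. Since $u$ and $v$ have disjoint supports, $F(\cdot,y)$ is not an almost-embedding, a contradiction. ∎

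## 4. Remarks

**Unused colors.** We did not assume that every color occurs. Adding unused colors shows that the coindex is less than $q$ for every $q\ge\max\{0,\,d-n+\chi(\mathrm{KG}(\Sigma))+2\}$ with $\binom{\ell}{q}$ odd. In particular, there are no almost-embeddings when $d-n+\chi(\mathrm{KG}(\Sigma))+2\le0$.

**Classical cases.** Any self-contained proof of the theorem also proves the following results, and Sections 2 and 3 assume none of them.

- *The topological Radon theorem.* Take the full simplex, with $c=0$ and $d=n-2$.
- *The Lovász–Kneser theorem.* Let $k\ge2$ and $n\ge2k$. The complex of subsets of $[n]$ of size less than $k$ embeds in $\mathbb R^{2k-3}$. A proper coloring of the $k$-sets with $n-2k+1$ colors would extend to all nonfaces and give $m=0$, a contradiction.
- *The Stiefel–Hopf condition.* Let $B\colon\mathbb R^{p+1}\times\mathbb R^{m+1}\to\mathbb R^{p+m}$ be nonsingular and bilinear. The maps $B(\cdot,y)$, for $y\in S^m$, form an equivariant family of embeddings of a $(p+1)$-simplex. Here $n=p+2$, $c=0$ and $\ell=d=p+m$, so $\binom{p+m}{m}$ must be even.
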